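\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\by}{{\bf y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DW}{\mathrm{DW}}
\newcommand{\Cas}{\operatorname{Cas}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Six vertex partition functions and KP]
{The six vertex partition functions that are KP $\tau$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the six vertex model on an $N$$\times$$L$ lattice with inward
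arrows on the left and right boundaries and arbitrary weights on the upper
and lower ones, and determine which partition functions are (restrictions
of) KP $\tau$ functions. They are the $L$$\times$$L$ domain wall partition
functions with $L-N$ rapidities held fixed, and their limits, unless the
crossing parameter $q$ is a root of unity of order at most $\min(N,L-N)$.
In that case there are always others, and we compute the dimension of the
full family. We also show that a scalar product is a $\tau$ function only
if twisted Bethe equations hold. The vertical rapidities may coincide, but
no two may have ratio $q$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{introduction}

In \cite{fwz}, Foda, Wheeler and Zuparic showed that the domain wall
partition function of Korepin and Izergin \cite{korepin, izergin} is
a restriction of a KP $\tau$ function. In \cite{fwz2}, they extended this
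to Slavnov's scalar product \cite{slavnov}, and reported examples in which
it fails when the Bethe equations are not imposed. In \cite{takasaki},
Takasaki discussed the relation to the 2-component KP hierarchy. Further
$\tau$ functions were found by Foda and Wheeler among partial domain wall
partition functions \cite{fw-partial}, and by Araujo \cite{araujo} among
the scalar products of Belliard and Slavnov \cite{belliard}. In
\cite{kostov, fw-variations}, Kostov and Matsuo, and Foda and Wheeler,
showed that Slavnov's product in the rational model is itself a limit of
domain wall partition functions.

These works give sufficient conditions for a partition function to be a
$\tau$ function. In this note we give necessary and sufficient ones. On an
$N$$\times$$L$ lattice with inward arrows on the left and right, the
partition functions with arbitrary upper and lower boundary weights form a
space of dimension $\binom{L}{N}$. Theorem {\bf \ref{main}} says that the
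$\tau$ functions in this space are exactly the limits of $L$$\times$$L$
domain wall partition functions with $L-N$ rapidities held fixed, if and
only if $q$ is not a root of unity of order at most $\min(N,L-N)$. It also
gives the dimension of the variety of $\tau$ functions for every $q$. The
$\tau$ function property found in \cite{fwz} is the case $N=L$. Theorem
{\bf \ref{converse}} is the converse of the result of \cite{fwz2}.

In section {\bf \ref{model}}, we recall the model and describe the space
of all partition functions. In section {\bf \ref{classification}}, we
state the classification and give an example, and in section
{\bf \ref{proof}}, we prove it. In section {\bf \ref{scalar}}, we decide
which fixed boundaries and which scalar products give $\tau$ functions.
Section {\bf \ref{discussion}} contains remarks on the method and its
limits.

\section{Partition functions on a rectangular lattice}\label{model}

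In this section, we fix our conventions. For background, see
\cite{baxter-book, korepin-book}.

\subsection{Rapidities, labels and weights}
Consider $N$ rows with rapidities $\bu=(u_1,\dots,u_N)$ and $L$ columns
with rapidities $\bv=(v_1,\dots,v_L)$, where
\begin{equation*}
1\le N\le L, \qquad M:=L-N .
\end{equation*}
Label a line segment $1$ if its arrow points to the right or upwards, and
$0$ otherwise. A vertex with rapidities $(u,v)$, and with left, lower,
right and upper labels $\alpha,\beta,\alpha',\beta'$, has weight
$w(\alpha,\beta;\alpha',\beta')$. The non-zero weights are
\begin{equation}\label{weights}
\begin{aligned}
w(0,0;0,0)&=w(1,1;1,1)=qu-v, & w(1,0;0,1)&=(q-1)v,\\
w(1,0;1,0)&=w(0,1;0,1)=p(u-v),\quad & w(0,1;1,0)&=(q-1)u,
\end{aligned}
\end{equation}
where $q=p^2\neq0$. With $u=e^{2x}$, $v=e^{2y}$ and $p=e^{-\mu}$, these
are the weights of \cite{fwz} multiplied by $-2p(uv)^{1/2}$, in the gauge
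where the two $c$-weights carry extra factors $(v/u)^{\pm1/2}$.

\subsection{The assumption on the parameters}
Set
\begin{equation*}
D(z)=\prod_{j=1}^L(z-v_j),\qquad A(z)=D(qz).
\end{equation*}
We assume throughout that $A$ and $D$ are coprime, that is,
\begin{equation}\label{coprime}
qv_i\neq v_j \quad\text{for all } 1\le i,j\le L .
\end{equation}
In particular $q\neq1$ and $v_j\neq0$. The $v_j$ need not be distinct, so
homogeneous lattices are included.

\subsection{Remarks on notation}
We write $\ell$ for the multiplicative order of $q$, with $\ell=\infty$ if
$q$ is not a root of unity. $P_n$ is the space of polynomials in $z$ of
degree at most $n$, and $\Delta(\bu)=\prod_{i<j}(u_j-u_i)$.

\subsection{Row operators}
A row with rapidity $u$ and boundary labels $\alpha,\alpha'$ defines an
operator $T_{\alpha\alpha'}(u)$ on $(\C^2)^{\otimes L}$, which takes lower
labels to upper labels. The basis vectors are $|\bs\rangle$,
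$\bs\in\{0,1\}^L$, and $|{\bf 0}\rangle$, $|{\bf 1}\rangle$ are those with
all labels equal. Set $B=T_{10}$ and $C=T_{01}$. The operator $B(u)$ is a
polynomial in $u$ of degree at most $L-1$.

By the Yang-Baxter equation, the $B$'s commute, and so do the $C$'s. We
write $B(\bu)=B(u_1)\cdots B(u_N)$, and similarly for $C$. The same
equation gives
\begin{equation}\label{exchange}
\check R_j\,T_{\alpha\alpha'}(u;\dots,v_j,v_{j+1},\dots)
=T_{\alpha\alpha'}(u;\dots,v_{j+1},v_j,\dots)\,\check R_j .
\end{equation}
Here $\check R_j$ acts in columns $j$ and $j+1$ by
\begin{equation*}
\check R_j|\alpha,\beta\rangle=\frac{1}{qv_j-v_{j+1}}
\sum_{\alpha',\beta'}w(\alpha,\beta;\alpha',\beta')\,|\beta',\alpha'\rangle,
\end{equation*}
with the weights taken at $(u,v)=(v_j,v_{j+1})$. By (\ref{coprime}),
$\check R_j$ is well defined and invertible. It fixes $|{\bf 0}\rangle$
and $\langle{\bf 0}|$.

\subsection{Partition functions}
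By a {\it partition function} we mean a polynomial
\begin{equation}\label{partition}
\sum_{\bs,\bs'}\rho(\bs,\bs')\,\langle\bs|B(\bu)|\bs'\rangle ,
\end{equation}
where the boundary weights $\rho(\bs,\bs')$ are any complex numbers that
do not depend on $\bu$. This includes fixed, free and periodic upper and
lower boundaries, as well as scalar products. The $L$$\times$$L$ {\it
domain wall partition function} is
\begin{equation*}
Z_L(u_1,\dots,u_L)=\langle{\bf 1}|B(u_1)\cdots B(u_L)|{\bf 0}\rangle .
\end{equation*}

\subsection{Frozen lines}
Let $\bu'$ be any set of rapidities. Acting on $|{\bf 0}\rangle$, a lowest
row of rapidity $v_1$ is frozen, and it freezes the first column. A lowest
row of rapidity $v_L/q$ is frozen, and it freezes the last column.
Collecting the frozen weights as in \cite{korepin}, we have
\begin{align}
B(\bu')B(v_1)|{\bf 0}\rangle
&=A(v_1)\prod_{u\in\bu'}(qu-v_1)\ |1\rangle\otimes B(\bu')|{\bf 0}\rangle,
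\label{freeze-1}\\
B(\bu')B(v_L/q)|{\bf 0}\rangle
&=-p^{L+1}D(v_L/q)\prod_{u\in\bu'}p(u-v_L)\
B(\bu')|{\bf 0}\rangle\otimes|1\rangle,
\label{freeze-2}
\end{align}
where $B(\bu')$ on the right hand sides acts in the other $L-1$ columns.
Iterating (\ref{freeze-1}),
\begin{equation}\label{nonzero}
Z_L(v_1,\dots,v_L)=\prod_{i,j=1}^L(qv_i-v_j)\neq0 .
\end{equation}

\subsection{The wheel condition}
We have $B(v_1/q)B(v_1)=0$. Indeed, the first vertex of the lower row must
have upper label $1$, so the first vertex of the upper row has weight
$w(1,1;1,1)=0$. By (\ref{exchange}), the same holds with any $v_j$ in
place of $v_1$. Hence $A(z)$ divides $B(z)B(qz)$ when the $v_j$ are
distinct. The remainder of the division is a polynomial in $\bv$, so this
is true for all $\bv$.

Every partition function therefore lies in the space $\cF_N$ of symmetric
polynomials $F(\bu)$, of degree at most $L-1$ in each variable, such that
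\begin{equation}\label{wheel}
F(z,qz,u_3,\dots,u_N)\equiv0 \pmod{A(z)} .
\end{equation}
For $N=1$, (\ref{wheel}) is empty. It is a wheel condition of the kind
studied in \cite{fjmm}. For generic $\bv$, closely related spaces appear
in \cite{tarasov}.

\subsection{The space of partition functions}

\begin{lemma}\label{space}
The partition functions are exactly the elements of $\cF_N$. This space
has dimension $\binom LN$, and it is spanned by the functions
$Z_L(\bu,\br)$, $\br\in\C^M$. The vectors $B(\bu)|{\bf 0}\rangle$ span
the space of states with $N$ labels $1$.
\end{lemma}

\begin{proof}
Let $b(z)=b_0+\dots+b_{L-1}z^{L-1}$. Let $\cA=\bigoplus_n\cA_n$ be the
quotient of $\C[b_0,\dots,b_{L-1}]$ by the $L$ coefficients of the
remainder of $b(z)b(qz)$ modulo $A(z)$. The formula
$F(\bu)=\phi\big(b(u_1)\cdots b(u_N)\big)$ identifies $\cF_N$ with the
space of linear forms $\phi$ on $\cA_N$.

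These $L$ quadrics vanish together only at the origin. Indeed, suppose
that $A(z)$ divides $b(z)b(qz)$, and let $v$ be a root of $D$ of
multiplicity $m$. The orders of $b$ at $v$ and at $v/q$ add up to at least
$m$. By (\ref{coprime}), the points $v$ and $v/q$ are all different as $v$
runs over the distinct roots. So $b$ has at least $L$ zeros, and $b=0$.

Thus $\cA$ is a graded Artinian complete intersection. Its Hilbert series
is $(1+x)^L$, and it is Gorenstein, so the multiplication
$\cA_N\times\cA_M\to\cA_L\simeq\C$ is a perfect pairing
\cite[Chapter 21]{eisenbud}. By (\ref{nonzero}), $Z_L$ is a non-zero form
on $\cA_L$. The products $b(r_1)\cdots b(r_M)$ span $\cA_M$, so the
functions $Z_L(\bu,\br)$ span $\cF_N$. They are linear combinations of the
$\binom LN$ partition functions $\langle\bs|B(\bu)|{\bf 0}\rangle$. The
latter are therefore linearly independent, which is the last statement.
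\end{proof}

\section{The partition functions that are KP $\tau$ functions}
\label{classification}

\subsection{Restricted $\tau$ functions and planes}
A KP $\tau$ function is a sum $\sum_\lambda c_\lambda\chi_\lambda(\bt)$ of
character polynomials whose coefficients satisfy the Pl\"ucker relations
\cite{blue-book}. Following \cite{fwz}, we restrict it by setting
$t_n=\frac1n\sum_{i=1}^Nu_i^n$. We say for short that a non-zero symmetric
polynomial in $\bu$ {\it is a $\tau$ function} if it is such a restriction.

The restriction is the sum of $c_\lambda$ times the Schur function of
$\lambda$, over all $\lambda$ with at most $N$ parts. These $c_\lambda$
satisfy the Pl\"ucker relations of the Grassmannian of $N$-planes.
Conversely, any solution of the latter relations, extended by zero,
defines a KP $\tau$ function. By the Cauchy-Binet identity, as in
\cite{fwz2, takasaki}, the $\tau$ functions are therefore the polynomials
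\begin{equation}\label{plane}
F_W(\bu)=\frac{\det\left[f_k(u_i)\right]_{i,k=1}^N}{\Delta(\bu)},
\end{equation}
where $f_1,\dots,f_N$ is a basis of an $N$-plane $W\subset\C[z]$. The
plane $W$ and the line $\C F_W$ determine each other, and $F_W$ has degree
at most $L-1$ in each variable if and only if $W\subset P_{L+N-2}$.

We denote by $X_N$ the set of partition functions that are $\tau$
functions, taken up to a scalar. By Lemma {\bf \ref{space}}, it is a
linear section of a Grassmannian, and so a projective variety.

\subsection{Izergin's plane and the domain wall family}
The result of \cite{fwz} is that $Z_L$ is proportional to $F_{\cW}$ for an
$L$-plane $\cW\subset P_{2L-2}$. If the $v_j$ are distinct, Izergin's
formula \cite{izergin} shows that $\cW$ has the basis
\begin{equation}\label{izergin-basis}
\frac{A(z)D(z)}{(z-v_j)(qz-v_j)},\qquad j=1,\dots,L .
\end{equation}
For distinct $r_1,\dots,r_M$, set $R(z)=\prod_k(z-r_k)$ and
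\begin{equation}\label{Wr}
W_{\br}=\{f\in\C[z]: Rf\in\cW\}.
\end{equation}
The space $RW_{\br}$ is the kernel of the evaluation map $\cW\to\C^M$ at
$\br$. If this map is not onto, $Z_L(\bu,\br)$ vanishes for all $\bu$. If
it is onto, that is, if $\dim W_{\br}=N$, we complete a basis of the
kernel to a basis of $\cW$. The determinant in $F_{\cW}$ becomes block
triangular, and $Z_L(\bu,\br)$ is a non-zero multiple of
$F_{W_{\br}}(\bu)$.

We denote by $X_N^{\DW}$ the closure, in the projective space of $\cF_N$,
of the set of non-zero functions $Z_L(\bu,\br)$, $\br\in\C^M$. By the
above, it is an irreducible subvariety of $X_N$.

\subsection{The classification}

\begin{theorem}\label{main}
Assume {\rm(\ref{coprime})}.
\begin{enumerate}
\item[{\bf 1.}] If $F_W$ is a partition function, then $RW\subset\cW$ for
some non-zero $R\in P_M$. Conversely, if $W\subset P_{L+N-2}$ and
$RW\subset\cW$ for some $R\in P_M$ coprime to $AD$, then $F_W$ is a
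partition function.
\item[{\bf 2.}] $\dim X_N^{\DW}=M$.
\item[{\bf 3.}] If $\ell>\min(N,M)$, then $X_N=X_N^{\DW}$.
\item[{\bf 4.}] If $\ell\le\min(N,M)$, then $X_N\neq X_N^{\DW}$, and
\begin{equation*}
\dim X_N=M+(N-\ell)\lfloor M/\ell\rfloor .
\end{equation*}
\end{enumerate}
\end{theorem}

For distinct $v_j$ and any $q$, part {\bf 1} says that a partition
function which is a $\tau$ function is an $N$$\times$$N$ minor of
Izergin's matrix, after a change of the basis (\ref{izergin-basis}),
divided by $\Delta(\bu)\prod_iR(u_i)$.

\subsection{Example: $N=2$, $L=4$}
Here $\cF_2$ has dimension $6$. For a plane $W\subset P_4$ with basis
$f,g$, the wheel condition says that $A(z)$ divides
$f(z)g(qz)-f(qz)g(z)$. These are four linear equations on a Grassmannian
of dimension $6$. For $q\neq-1$, the theorem says that they define an
irreducible surface, in which the functions $Z_4(u_1,u_2,r_1,r_2)$ are
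dense.

At the free fermion point $q=-1$, the plane $\cW$ is spanned by
$1,z^2,z^4,z^6$, and a generic $W_{\br}$ is spanned by $R(-z)$ and
$z^2R(-z)$. So $X_2^{\DW}$ consists of the functions
$(u_1+u_2)g(u_1)g(u_2)$, $g\in P_2$. On the other hand, every plane of
even polynomials in $P_4$ satisfies the wheel condition. These planes form
a second surface. It contains $(u_1+u_2)(u_1^2+u_2^2)$, which is not in
$X_2^{\DW}$.

\section{Proof of the classification}\label{proof}

\subsection{Plan of proof}
We first make the wheel condition linear in $W$, by introducing an
auxiliary module $\Lambda$. Every component of the variety of pairs
$(\Lambda,W)$ has dimension at least $M$. A residue pairing attaches to
each pair a non-zero space of polynomials $R$. If this space is spanned by
one generic $R$, then $W$ is the plane (\ref{Wr}). Finally, we bound the
dimension of the set of all other pairs, using Casoratians. All the sets
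whose dimensions we estimate are constructible.

\subsection{A variety of modules}
Let $\cQ$ be the set of rank $2$ submodules $\Lambda\subset\C[z]^2$ that
have a basis with determinant $A(z)$. Such a module contains $A\,\C[z]^2$,
and we also view it as an $L$-dimensional subspace of the
$2L$-dimensional space $\cE=(\C[z]/A)^2$.

\begin{lemma}\label{modules}
$\cQ$ is an irreducible projective variety of dimension $L$. Let
$\xi=(\xi_1,\xi_2)\in\C[z]^2$ and $e=\deg\gcd(\xi_1,\xi_2,A)$. The modules
in $\cQ$ that contain $\xi$ form a set of dimension at most $e$. If $e=0$,
there is exactly one, namely $\C[z]\xi+A\,\C[z]^2$.
\end{lemma}

\begin{proof}
The elements of $\cQ$ are the last terms of the chains
$\C[z]^2=\Lambda^{0}\supset\dots\supset\Lambda^{L}$ with
$\Lambda^{j-1}/\Lambda^{j}\simeq\C[z]/(qz-v_j)$. These chains form a tower
of $\mathbb{P}^1$-bundles. Hence $\cQ$ is closed and irreducible in the
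Grassmannian of $\cE$.

By the Hermite normal form, each $\Lambda\in\cQ$ has a unique basis
$(a,0)$, $(c,A/a)$, where $a$ is a monic divisor of $A$ and
$\deg c<\deg a$. Each of the finitely many divisors $a$ gives a family of
dimension $\deg a$, so $\dim\cQ=L$. After a change of basis in
$SL_2(\C[z])$, we have $\xi=(g,0)$ with $g=\gcd(\xi_1,\xi_2)$. Then
$\xi\in\Lambda$ if and only if $a$ divides $g$, which gives the remaining
statements.
\end{proof}

\subsection{The wheel condition in terms of modules}
For $f\in\C[z]$ and $\Lambda\in\cQ$, set
\begin{equation*}
\iota f=\big(f(z),f(qz)\big),\qquad
W(\Lambda)=\{f\in P_{L+N-2}:\iota f\in\Lambda\}.
\end{equation*}

\begin{lemma}\label{linear}
For an $N$-plane $W\subset P_{L+N-2}$, the following are equivalent.
\begin{enumerate}
\item[{\bf a.}] $F_W$ is a partition function.
\item[{\bf b.}] $A$ divides $\det(\iota f,\iota g)$ for all $f,g\in W$.
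\item[{\bf c.}] $W\subset W(\Lambda)$ for some $\Lambda\in\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N=1$, both {\bf a} and {\bf b} hold. For $N\ge2$, set
$(u_1,u_2)=(z,qz)$ in (\ref{plane}). The denominator is then coprime to
$A(z)$. The Laplace expansion of the numerator along its first two rows is
a sum of terms $\pm\det(\iota f_k,\iota f_l)$, multiplied by linearly
independent polynomials in $u_3,\dots,u_N$. So (\ref{wheel}) is equivalent
to {\bf b}.

Clearly {\bf c} implies {\bf b}. If {\bf b} holds, the module generated by
$\iota W$ and $A\,\C[z]^2$ has determinant divisible by $A$. In a suitable
basis of $\C[z]^2$, it is $d_1\C[z]\oplus d_2\C[z]$. Write $A=a_1a_2$ with
$a_i$ dividing $d_i$, and take $\Lambda=a_1\C[z]\oplus a_2\C[z]$.
\end{proof}

Hence $X_N$ is the image of the projective variety
\begin{equation*}
G=\{(\Lambda,W):\ \Lambda\in\cQ,\ W\subset W(\Lambda),\ \dim W=N\}.
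\end{equation*}
The product of $\cQ$ and the Grassmannian of $N$-planes in $P_{L+N-2}$ is
irreducible, of dimension $L+N(L-1)$. Inside it, $G$ is defined by the
vanishing of the map $W\to\cE/\Lambda$, so locally by $NL$ equations.
Therefore
\begin{equation}\label{lower}
\text{every irreducible component of $G$ has dimension at least $M$.}
\end{equation}

\subsection{A residue pairing}
By (\ref{coprime}), $D(z)$ and $A(qz)$ are invertible modulo $A(z)$. For
$\xi,\zeta\in\cE$, set
\begin{equation*}
\{\xi,\zeta\}=\frac{\xi_1\zeta_1}{D(z)}+\frac{q\,\xi_2\zeta_2}{A(qz)}
\in\C[z]/A,
\qquad
\langle\xi,\zeta\rangle=\sum_{A(z)=0}\operatorname{Res}
\frac{\{\xi,\zeta\}}{A(z)}\,dz .
\end{equation*}
The form $\langle\ ,\ \rangle$ is symmetric and non-degenerate. Let
$\Lambda^\vee$ be the orthogonal complement of $\Lambda\in\cQ$. The
automorphism $(\xi_1,\xi_2)\mapsto(qD(z)\xi_2,-A(qz)\xi_1)$ of the module
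$\cE$ takes $\Lambda$ to a module that is orthogonal to $\Lambda$ for
$\{\ ,\ \}$, because $A$ divides the determinant of any two elements of
$\Lambda$. By dimension, this module is $\Lambda^\vee$. Thus
$\{\Lambda,\Lambda^\vee\}=0$, and $\Lambda\mapsto\Lambda^\vee$ is an
involution of $\cQ$. Set
\begin{equation*}
V(\Lambda)=\{R\in P_M:\iota R\in\Lambda^\vee\}.
\end{equation*}

The substitution $z\to qz$ at the roots of $D$ shows that
$\langle\iota f,\iota g\rangle$ is the sum of all finite residues of
$fg/(AD)$. It vanishes if $\deg fg\le2L-2$. Further, $\iota$ embeds
$P_{2L-1}$ in $\cE$, since $A$ and $D$ are coprime. The subspaces
$\iota P_{L+N-2}$ and $\iota P_M$ are thus orthogonal, and their
dimensions add up to $2L$. It follows that
\begin{equation}\label{complement}
\big(\iota W(\Lambda)\big)^\perp=\Lambda^\vee+\iota P_M ,
\end{equation}
and, taking dimensions,
\begin{equation}\label{duality}
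\dim W(\Lambda)=N-1+\dim V(\Lambda).
\end{equation}

\subsection{Proof of parts 1 and 2}\label{generic}
For $R$ coprime to $AD$, let $\Lambda_R$ be the unique module in $\cQ$ such
that $\iota R\in\Lambda_R^\vee$. By Lemma {\bf \ref{modules}}, it is
defined by the equation $\{\xi,\iota R\}=0$.

Consider first $N=L$ and $R=1$. By (\ref{duality}), $W(\Lambda_1)$ is an
$L$-plane. By Lemmas {\bf \ref{space}} and {\bf \ref{linear}}, its $\tau$
function is a multiple of $Z_L$. This recovers the fact that $Z_L$ is a
$\tau$ function, and shows that
\begin{equation*}
\cW=\{f\in P_{2L-2}:\{\iota f,\iota 1\}=0\}.
\end{equation*}

Now let $N$ be arbitrary, and note that
$\{\iota f,\iota R\}=\{\iota(Rf),\iota1\}$. If $(\Lambda,W)\in G$, then
$V(\Lambda)\neq0$ by (\ref{duality}), and $RW\subset\cW$ for every
$R\in V(\Lambda)$. Conversely, if $R\in P_M$ is coprime to $AD$, then
\begin{equation}\label{WR}
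W(\Lambda_R)=\{f\in P_{L+N-2}:Rf\in\cW\}.
\end{equation}
With Lemma {\bf \ref{linear}}, this proves part {\bf 1}.

Call $\br$ {\it generic} if the $r_k$ are distinct, are not roots of $AD$,
and none of the $L$ polynomials $Z_L(v_j,u_2,\dots,u_N,\br)$ vanishes
identically. By (\ref{nonzero}), the generic $\br$ form a dense open set.
For such $\br$, the space $W_{\br}=W(\Lambda_R)$ has dimension $N$, and it
contains a polynomial $f$ coprime to $D$. By Lemma {\bf \ref{modules}},
$\Lambda_R$ is the only module that contains $\iota f$. By
(\ref{duality}), $V(\Lambda_R)=\C R$. So $W_{\br}$ determines $\br$ up to
a permutation, which proves part {\bf 2}.

\subsection{Casoratians}
Let $K_0=\C[z^\ell]$ and $K=\C(z^\ell)$, with $K_0=K=\C$ if $\ell=\infty$.
Then $K$ is the field of rational functions that are invariant under
$z\to qz$. The exterior power $\bigwedge^s_{K_0}\C[z]$ is a free
$K_0$-module, graded by total degree, with finite dimensional graded
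parts. For $\omega=R_1\wedge\dots\wedge R_s$, set
\begin{equation*}
[j_1,\dots,j_s]_\omega=\det\left[R_i(q^{j_k}z)\right]_{i,k=1}^s,
\qquad
\Cas_\omega=[0,1,\dots,s-1]_\omega .
\end{equation*}
These expressions extend $K$-linearly in $\omega$.

Let $\Omega(s,n)$ be the set of non-zero elements of
$\bigwedge^s_{K_0}\C[z]$ that have degree at most $n$ and are decomposable
over $K$, taken up to complex scalars. It is a projective variety, since
decomposability is expressed by Pl\"ucker relations.

\begin{lemma}\label{finite}
The map $\omega\mapsto\Cas_\omega$ is a morphism from $\Omega(s,n)$ to the
projective space of $P_n$, and its fibres are finite.
\end{lemma}

\begin{proof}
We recall Casorati's criterion. If $\Cas_\omega=0$ for
$\omega=R_1\wedge\dots\wedge R_s$, some column of the determinant lies in
the span of the preceding ones. This span is a proper subspace of
$\C(z)^s$ that is stable under $z\to qz$. Its reduced echelon basis
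therefore has entries in $K$. So the $R_i$ satisfy a linear relation over
$K$, and $\omega=0$.

Our map is thus given by linear forms with no common zero on
$\Omega(s,n)$. Each fibre is a projective variety that misses a
hyperplane, so it is finite.
\end{proof}

\begin{lemma}\label{divisibility}
Suppose that $\omega=R_1\wedge\dots\wedge R_s\neq0$, where all $\iota R_i$
lie in $\Lambda^\vee$ for some $\Lambda\in\cQ$. Then
\begin{equation}\label{U}
\Cas_\omega(z)=z^{s(s-1)/2}\,U(z)\prod_{j=0}^{s-2}A(q^jz)
\end{equation}
for a polynomial $U$. The modules $\Lambda$ from which a given $\omega$
arises in this way form a set of dimension at most
$\deg\gcd\big(U(qz),A(z)\big)$.
\end{lemma}

\begin{proof}
Number the columns of $\Cas_\omega$ from $0$. All $2$$\times$$2$ minors in
columns $j,j+1$ are divisible by $A(q^jz)$. Fix $z_0\in\C$. By
(\ref{coprime}), no two of the integers $j\in\{0,\dots,s-2\}$ with
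$A(q^jz_0)=0$ are consecutive, so the corresponding pairs of columns are
disjoint. The Laplace expansion along these pairs shows that $\Cas_\omega$
vanishes at $z_0$ at least to the order of $\prod_jA(q^jz)$. Also,
$\Cas_\omega$ is a linear combination of Casoratians of $s$ distinct
monomials, so it is divisible by $z^{s(s-1)/2}$. Since $A(0)\neq0$, we
obtain (\ref{U}).

For $s=1$, we have $U=R_1$, and the last statement is Lemma
{\bf \ref{modules}} with $\xi=\iota R_1$. For $s\ge2$, consider
\begin{equation*}
\xi=\frac{\big([0,2,3,\dots,s]_\omega,\ [1,2,3,\dots,s]_\omega\big)}
{\prod_{j=2}^{s-1}A(q^jz)} ,
\end{equation*}
which depends only on $\omega$. Expanding both determinants along their
first column, we write the numerator as a combination of the $\iota R_i$.
The coefficients are, up to sign, Casoratians of $s-1$ of the $R_i$,
evaluated at $q^2z$. By (\ref{U}) with $s-1$ in place of $s$, they are
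divisible by the denominator. Hence $\xi\in\Lambda^\vee$. By (\ref{U}),
\begin{equation*}
\xi_2=(qz)^{s(s-1)/2}A(qz)\,U(qz),
\end{equation*}
and the first two factors are coprime to $A(z)$. We now apply Lemma
{\bf \ref{modules}}.
\end{proof}

\subsection{The dimension estimate}
Let $(\Lambda,W)\in G$. The non-zero elements of $V(\Lambda)$ have
$\dim V(\Lambda)\ge1$ different degrees. Let $s\ge1$ be the number of
classes modulo $\ell$ among these degrees, and write
$\dim V(\Lambda)=s+h$. This divides $G$ into finitely many sets $G(s,h)$.
If $\ell=\infty$, then $h=0$, and we read $h\ell$ as $0$.

\begin{lemma}\label{estimate}
If $G(s,h)$ is not empty, then $h\ell\le M$ and
\begin{equation}\label{bound}
\dim G(s,h)\le M-s(s-1)+h(N-\ell).
\end{equation}
\end{lemma}

\begin{proof}
Choose $R_1,\dots,R_s\in V(\Lambda)$ whose degrees $d_1,\dots,d_s$ are the
lowest in their classes. As the $d_i$ differ modulo $\ell$, the $R_i$ are
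independent over $K$, and $\omega=R_1\wedge\dots\wedge R_s\neq0$. The
highest degrees in the $s$ classes are distinct integers, each at most
$M$, and their sum is at least $\sum_id_i+h\ell$. Hence
$\omega\in\Omega(s,n)$, where $n=sM-\frac12s(s-1)-h\ell$. The polynomial
$U$ in (\ref{U}) then has degree at most
\begin{equation*}
\delta=n-\tfrac12s(s-1)-(s-1)L=M-(s-1)N-s(s-1)-h\ell .
\end{equation*}
Since $U\neq0$, we have $\delta\ge0$, and so $h\ell\le M$.

Fix one of the finitely many possible values of $\gcd(U(qz),A(z))$, and
let $e$ be its degree. Up to a scalar, $U$ lies in a projective space of
dimension $\delta-e$. By Lemma {\bf \ref{finite}}, each $U$ comes from
finitely many $\omega$. By Lemma {\bf \ref{divisibility}}, each $\omega$
comes from a set of modules of dimension at most $e$. So the modules
$\Lambda$ that occur in $G(s,h)$ form a set of dimension at most $\delta$.

By (\ref{duality}), the planes $W\subset W(\Lambda)$ form a Grassmannian
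of dimension $N(s+h-1)$. Adding this to $\delta$ gives (\ref{bound}).
\end{proof}

\subsection{Proof of part 3}
Call $(\Lambda,W)\in G$ {\it regular} if $V(\Lambda)=\C R$, where $R$ has
$M$ distinct roots $\br$ and is coprime to $AD$. Then $\Lambda=\Lambda_R$,
and $W=W_{\br}$ by (\ref{duality}) and (\ref{WR}). So $F_W$ is a multiple
of $Z_L(\bu,\br)$. By (\ref{lower}), it is enough to show that the other
pairs form a set of dimension less than $M$, since the regular pairs are
then dense in $G$.

Suppose that $(s,h)\neq(1,0)$. If $h=0$, then $s\ge2$. If $h\ge1$, then
$\ell\le M$, so our hypothesis gives $\ell>N$. In both cases,
(\ref{bound}) gives $\dim G(s,h)<M$.

On $G(1,0)$, we have $V(\Lambda)=\C R$ and $W=W(\Lambda)$. Fix
$g=\gcd(R(z),R(qz),A(z))$, and let $e$ be its degree. If $e>0$, then $R$
is divisible by the coprime polynomials $g(z)$ and $g(z/q)$. By Lemma
{\bf \ref{modules}}, such pairs form a set of dimension at most
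$(M-2e)+e<M$. If $e=0$, then $R$ determines $\Lambda$. In that case the
pair is regular unless $R$ lies in a proper closed subset of the
$M$-dimensional projective space of $P_M$. This proves part {\bf 3}.

\subsection{Proof of part 4}
Let $\ell\le\min(N,M)$, and write $M=m\ell+M_0$, with $m\ge1$ and
$0\le M_0<\ell$. Lemma {\bf \ref{estimate}} gives
$\dim X_N\le M+m(N-\ell)$. We construct a family of this dimension.

Let $R$ be monic of degree $M_0$ and coprime to $AD$. As
$\iota(z^\ell R)=z^\ell\iota R$, the space $V(\Lambda_R)$ contains
$R,z^\ell R,\dots,z^{m\ell}R$. Hence $\dim W(\Lambda_R)\ge N+m$. For any
$R'\in P_M$, the polynomial
\begin{equation}\label{wronskian}
\det(\iota R,\iota R')=R(z)R'(qz)-R(qz)R'(z)
\end{equation}
vanishes at $z=0$ and has degree at most $M_0+M\le L-1$. We use this
twice.

Firstly, $\Lambda_R$ determines $R$. If $\Lambda_R=\Lambda_{R'}$, with
$R'$ of the same kind as $R$, then $A$ divides (\ref{wronskian}), which is
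therefore zero. So $R'/R\in K$. This function has degree less than $\ell$,
so it is constant, and $R'=R$.

Secondly, $W(\Lambda_R)$ contains a polynomial coprime to $D$. Otherwise,
all its elements vanish at one of the points $v_j$. Set
$\epsilon=\big(0,A(z)/(qz-v_j)\big)$, so that
$\langle\iota f,\epsilon\rangle=f(v_j)/A(v_j)$. By (\ref{complement}),
$\epsilon-\iota R'\in\Lambda_R^\vee$ for some $R'\in P_M$. Then
\begin{equation*}
\det(\iota R,\iota R')\equiv\frac{R(z)A(z)}{qz-v_j}\not\equiv0
\pmod{A(z)} .
\end{equation*}
So (\ref{wronskian}) is a non-zero multiple of $zA(z)/(qz-v_j)$, which has
degree $L$. This is a contradiction.

Now consider the pairs $(R,W)$, where $W\subset W(\Lambda_R)$ is an
$N$-plane that contains a polynomial coprime to $D$. They form a set of
dimension at least $M_0+mN=M+m(N-\ell)$. By Lemma {\bf \ref{modules}}, $W$
determines $\Lambda_R$, and hence $R$. So these pairs map injectively onto
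a subset $Y\subset X_N$, which proves the formula for $\dim X_N$.

Each plane in $Y$ lies in a unique $W(\Lambda)$, and this space has
dimension greater than $N$. By subsection {\bf \ref{generic}}, $Y$
contains no $W_{\br}$ with $\br$ generic. The complement of these
$W_{\br}$ in $X_N^{\DW}$ has dimension less than $M$, while $\dim Y\ge M$.
Hence $Y\not\subset X_N^{\DW}$. This completes the proof of Theorem
{\bf \ref{main}}.

\section{Fixed boundaries and scalar products}\label{scalar}

In this section, we consider the two most familiar classes of boundary
weights, and find all the $\tau$ functions in each.

\subsection{Fixed boundaries}

\begin{proposition}\label{fixed}
Let $\bs$ have its labels $1$ in columns $x_1<\dots<x_N$. Then
$\langle\bs|B(\bu)|{\bf 0}\rangle$ is a $\tau$ function if and only if
these columns are consecutive.
\end{proposition}

\begin{proof}
If they are consecutive, the other columns are frozen. The partition
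function is then an $N$$\times$$N$ domain wall partition function times a
product $\prod_ig(u_i)$, so it has the form (\ref{plane}).

For the converse, we use the coordinate Bethe Ansatz formula (see, for
example, \cite{motegi}). In our conventions, it says that
$p^{N(N-1)/2}\Delta(\bu)\langle\bs|B(\bu)|{\bf 0}\rangle$ equals
\begin{equation*}
E_{x_1\dots x_N}=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)
\prod_{i<j}\big(qu_{\sigma(j)}-u_{\sigma(i)}\big)
\prod_{i=1}^N\varphi_{x_i}(u_{\sigma(i)}),
\end{equation*}
where $\varphi_x(z)=(q-1)v_x\prod_{j<x}p(z-v_j)\prod_{j>x}(qz-v_j)$. For
$x<x'$, we have
\begin{equation}\label{ratio}
\frac{\varphi_{x'}(z)}{\varphi_x(z)}=\text{const}\cdot
\frac{\prod_{x\le j<x'}(z-v_j)}{\prod_{x<j\le x'}(qz-v_j)},
\end{equation}
and by (\ref{coprime}) this fraction is in lowest terms.

Suppose that $E_{x_1\dots x_N}$ is a determinant $\det[f_k(u_i)]$. By
(\ref{ratio}), $\varphi_{x_1}$ vanishes at $v_{x_1}$ to a lower order than
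the other $\varphi_{x_i}$. The Taylor coefficient of that order at
$u_1=v_{x_1}$ is a non-zero multiple of
$E_{x_2\dots x_N}\prod_{j>1}(qu_j-v_{x_1})$. A linear form applied to one
row of $\det[f_k(u_i)]$ gives a smaller determinant of the same kind, and
we may divide each of its rows by $qu_j-v_{x_1}$. So $E_{x_2\dots x_N}$ is
a determinant. In the same way, we can remove $x_N$ by expanding at
$u_N=v_{x_N}/q$. Hence, for $(x,x')=(x_i,x_{i+1})$, the bivector
\begin{equation*}
E_{xx'}=q\,\varphi_x\wedge z\varphi_{x'}-z\varphi_x\wedge\varphi_{x'}
\end{equation*}
is decomposable. Its exterior square vanishes, so
$\varphi_x,z\varphi_x,\varphi_{x'},z\varphi_{x'}$ are linearly dependent.
Then (\ref{ratio}) has degree at most $1$, and $x'=x+1$.
\end{proof}

\subsection{The Bethe equations are necessary}
For $\bw=(w_1,\dots,w_N)\in\C^N$ and $\kappa\in\C$, consider the scalar
product and the twisted transfer matrix
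\begin{equation*}
S(\bu)=\langle{\bf 0}|C(\bw)B(\bu)|{\bf 0}\rangle,
\qquad
\cT(z)=T_{00}(z)+\kappa\,T_{11}(z).
\end{equation*}

\begin{theorem}\label{converse}
Assume {\rm(\ref{coprime})}. Suppose that $N<L$, that no $w_k$ is a root
of $AD$, and that $S$ is not identically zero. If $S$ is a $\tau$
function, then $\langle{\bf 0}|C(\bw)$ is an eigenvector of $\cT(z)$ for
some $\kappa$, and its eigenvalue $\theta(z)$ satisfies Baxter's equation
\begin{equation}\label{baxter}
\theta(z)\prod_{k=1}^Np(w_k-z)
=A(z)\prod_{k=1}^N(qw_k-z)+\kappa p^LD(z)\prod_{k=1}^N(w_k-qz).
\end{equation}
If also $w_i\neq w_k$ and $w_i\neq qw_k$ for $i\neq k$, then $S$ is a
$\tau$ function if and only if, for some $\kappa\neq0$,
\begin{equation}\label{bethe}
A(w_i)\prod_{k\neq i}(qw_k-w_i)
=\kappa p^LD(w_i)\prod_{k\neq i}(w_k-qw_i),\qquad i=1,\dots,N .
\end{equation}
\end{theorem}

The sufficiency of (\ref{bethe}) is known. Under (\ref{bethe}), Slavnov's
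formula \cite{slavnov} says that $S$ is a multiple of (\ref{plane}), with
the polynomials
\begin{equation*}
f_i(z)=\frac{A(z)\prod_{k\neq i}(qw_k-z)
-\kappa p^LD(z)\prod_{k\neq i}(w_k-qz)}{z-w_i},
\end{equation*}
and so it is a $\tau$ function, as in \cite{fwz2}. Since $C(0)=0$, no
$w_i$ is zero, and (\ref{bethe}) follows from (\ref{baxter}) at $z=w_i$.
The left hand side of (\ref{bethe}) is not zero, so $\kappa\neq0$. It
remains to prove the first statement, and from now on we assume that $S$
is a $\tau$ function.

\subsection{Plan of proof}
We show that moving any column from the left boundary to the right one
changes $\langle{\bf 0}|C(\bw)$ only by a scalar and a twist, and that the
twist is the same for all columns. This gives the action of $\cT(z)$ at
the roots of $D$. Since these roots may be multiple, we work over a ring
that records their multiplicities.

\subsection{Coinciding rapidities}
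Let $H\subset S_L$ be the stabilizer of $\bv$. Let $\cO$ be the quotient
of $\C[y_1,\dots,y_L]$ by the ideal generated by the $H$-invariant
polynomials that vanish at $\bv$. If the $v_j$ are distinct, then
$\cO=\C$. In general, $\cO$ is a tensor product of coinvariant algebras of
symmetric groups, and it has the following standard properties.
\begin{enumerate}
\item[{\bf 1.}] It is a local ring. An element is a unit if and only if it
is non-zero at $\by=\bv$.
\item[{\bf 2.}] Its $H$-invariant elements are the constants. In
particular, a symmetric polynomial in $\by$ equals its value at $\bv$.
\item[{\bf 3.}] For $g\in\C[z]$, we have $g(y_j)=0$ for all $j$ if and
only if $D$ divides $g$.
\end{enumerate}

For an ordering $\pi$ of $\{1,\dots,L\}$, let
$\Psi_\pi(\bs)=\langle{\bf 0}|C(\bw)|\bs\rangle\in\cO$, where the columns
have rapidities $y_j$ in the order $\pi$. Different orderings are related
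by (\ref{exchange}). The same equation shows that the scalar product is
symmetric in $\by$, so it equals $S(\bu)$. Below, $j\pi$ and $\pi j$
denote orderings with $j$ first or last, and the other columns in the
order $\pi$.

A first or last column with lower label $0$ is frozen, and contributes the
unit $\prod_k(qw_k-y_j)$ or $\prod_kp(w_k-y_j)$, respectively. Hence
\begin{equation}\label{zero-label}
\Psi_{j\pi}(0,\bs)=\eta_j\Psi_{\pi j}(\bs,0),\qquad
\eta_j=\eta(y_j),\quad
\eta(z)=\prod_{k=1}^N\frac{qw_k-z}{p(w_k-z)} .
\end{equation}

\subsection{Moving a column with label 1}
Let $\Gamma_j\subset\cO^2$ be the module generated by the vectors
\begin{equation*}
\big(\Psi_{j\pi}(1,\bs),\ \eta_j\Psi_{\pi j}(\bs,1)\big),
\qquad \bs\in\{0,1\}^{L-1}.
\end{equation*}
By (\ref{exchange}), it does not depend on $\pi$. We claim that
\begin{equation}\label{isotropic}
\det(\xi,\zeta)=0\quad\text{for all }\xi,\zeta\in\Gamma_j .
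\end{equation}

Write $S=F_W$, and let $\bu'$ be a set of $N-1$ distinct numbers that are
not roots of $AD$. The polynomial
$f_{\bu'}(z)=S(z,\bu')\prod_{u\in\bu'}(u-z)$ lies in $W$. Since
$A(y_j/q)=0$, Lemma {\bf \ref{linear}} shows that any two of the vectors
$\big(f_{\bu'}(y_j),f_{\bu'}(y_j/q)\big)$ have determinant zero. By
(\ref{freeze-1}) and (\ref{freeze-2}), the two components of this vector
are
\begin{equation*}
\gamma_1\Pi\sum_{\bs}\Psi_{j\pi}(1,\bs)\langle\bs|B(\bu')|{\bf 0}\rangle,
\qquad
\gamma_2\Pi\sum_{\bs}\Psi_{\pi j}(\bs,1)\langle\bs|B(\bu')|{\bf 0}\rangle .
\end{equation*}
Here $\Pi=\prod_{u\in\bu'}(u-y_j)(qu-y_j)$ is a unit, and
$\gamma_1,\gamma_2$ are units that do not depend on $\bu'$. By Lemma
{\bf \ref{space}} for $L-1$ columns, the vectors $B(\bu')|{\bf 0}\rangle$
span the states with $N-1$ labels $1$ at $\by=\bv$ (for $N=1$ this is
trivial). By Nakayama's lemma, they do so over $\cO$. This proves
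(\ref{isotropic}).

\subsection{Comparing two columns}
Fix $i\neq j$, an ordering $\pi$ of the other columns, and
$\bs\in\{0,1\}^{L-2}$. Set
\begin{equation*}
\xi_{ij}^{\alpha\beta}=\big(\Psi_{ij\pi}(\alpha,\beta,\bs),\
\eta_i\eta_j\Psi_{\pi ij}(\bs,\alpha,\beta)\big).
\end{equation*}
From (\ref{zero-label}),
\begin{align*}
\xi_{ij}^{01}&=\eta_i\big(\Psi_{j\pi i}(1,\bs,0),\
\eta_j\Psi_{\pi ij}(\bs,0,1)\big)\in\Gamma_j,\\
\xi_{ij}^{10}&=\big(\Psi_{ij\pi}(1,0,\bs),\
\eta_i\Psi_{j\pi i}(0,\bs,1)\big)\in\Gamma_i,
\end{align*}
and in the same way $\xi_{ji}^{01}\in\Gamma_i$. From (\ref{exchange}),
\begin{equation*}
(qy_j-y_i)\,\xi_{ji}^{01}
=(q-1)y_j\,\xi_{ij}^{01}+p(y_j-y_i)\,\xi_{ij}^{10}.
\end{equation*}
As $(q-1)y_j$ is a unit, $\xi_{ij}^{01}$ lies in both $\Gamma_i$ and
$\Gamma_j$.

We say that $i$ and $j$ are {\it linked} if $\Psi_{ij\pi}(0,1,\bs)$ is a
unit for some $\pi$ and $\bs$. In that case $\Gamma_i\cap\Gamma_j$
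contains a vector $(1,\kappa)$, $\kappa\in\cO$, and (\ref{isotropic})
gives $\Gamma_i=\Gamma_j=\cO\cdot(1,\kappa)$.

\subsection{All columns have the same twist}
To find linked columns, we set $\by=\bv$. We first show that some
$\Psi_{j\pi}(0,\bs)$ is non-zero. Otherwise, by (\ref{zero-label}), the
non-zero components in every ordering begin and end with the label $1$.
Since $S\neq0$, the covectors $\Psi_{j\pi}(1,\cdot)$ and
$\Psi_{\pi j}(\cdot,1)$ are then both non-zero, and by (\ref{isotropic})
they are proportional. So a non-zero component stays non-zero when its
first column is moved to the end. As $N<L$, repeating this brings a label
$0$ to the front, which is a contradiction.

It follows that $\langle{\bf 0}|C(\bw)$ is non-zero on a lattice made of
some proper subset $I$ of the columns. By (\ref{exchange}), their order
does not matter. Choose $I$ minimal. It is not empty, because $N\ge1$.
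Place any $j\in I$ first. By minimality, the components with first label
$0$ vanish, so there is a non-zero component with first label $1$. Now add
any column $i\notin I$ on the left, and the remaining columns on the
right, all with label $0$. They are frozen, so the component stays
non-zero. Thus every $i\notin I$ is linked to every $j\in I$.

Returning to $\cO$, we conclude that all the $\Gamma_j$ equal one module
$\cO\cdot(1,\kappa)$. The group $H$ permutes the $\Gamma_j$, so $\kappa$
is $H$-invariant, and $\kappa\in\C$. Together with (\ref{zero-label}),
this gives
\begin{equation}\label{periodic}
\kappa^\alpha\,\Psi_{j\pi}(\alpha,\bs)=\eta_j\Psi_{\pi j}(\bs,\alpha),
\qquad\alpha=0,1,
\end{equation}
for all $j$, $\pi$ and $\bs$.

\subsection{The eigenvalue}
At $u=v$, the non-zero weights (\ref{weights}) have $\beta'=\alpha$ and
$\alpha'=\beta$, and all equal $(q-1)v$. Writing $T^\pi$ for the row
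operators on the columns $\pi$, we obtain
\begin{align*}
\big(\Psi_{j\pi}\cT(y_j)\big)(\beta,\bs)
&=(q-1)y_j\sum_{\alpha,\bs'}\kappa^\alpha\,\Psi_{j\pi}(\alpha,\bs')\,
\langle\bs'|T^\pi_{\beta\alpha}(y_j)|\bs\rangle\\
&=(q-1)y_j\,\eta_j\sum_{\alpha,\bs'}\Psi_{\pi j}(\bs',\alpha)\,
\langle\bs'|T^\pi_{\beta\alpha}(y_j)|\bs\rangle\\
&=A(y_j)\,\eta_j\,\Psi_{j\pi}(\beta,\bs).
\end{align*}
The second line uses (\ref{periodic}). The third uses (\ref{exchange})
$L-1$ times, to move column $j$ through the others.

The polynomial $\langle{\bf 0}|C(\bw)\cT(z)B(\bu)|{\bf 0}\rangle$ is
symmetric in $\by$. By properties {\bf 2} and {\bf 3} of $\cO$, its value
at $\by=\bv$ is therefore congruent to $A(z)\eta(z)S(\bu)$ modulo $D(z)$.
Further, $\cT(z)$ has degree at most $L$, and its coefficient of $z^L$
acts as a scalar on the states with $N$ labels $1$. So this polynomial
equals $\theta(z)S(\bu)$, where $\theta\in P_L$ and
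\begin{equation}\label{mod-D}
\theta(z)\equiv A(z)\eta(z)\pmod{D(z)} .
\end{equation}
By Lemma {\bf \ref{space}}, $\langle{\bf 0}|C(\bw)$ is an eigenvector of
$\cT(z)$ with eigenvalue $\theta(z)$.

Finally, we use the standard quantum determinant identity (see, for
example, \cite{maillet})
\begin{equation*}
\cT(v_j)\,\cT(v_j/q)=\kappa p^LA(v_j)D(v_j/q).
\end{equation*}
It shows that $D(z)$ divides $\cT(z)\cT(z/q)-\kappa p^LA(z)D(z/q)$ for
generic $\bv$ and $\kappa$, and hence for all. Applying this to our
eigenvector, using (\ref{mod-D}), and replacing $z$ by $qz$, we find
\begin{equation}\label{mod-A}
\theta(z)\equiv\kappa p^LD(z)/\eta(qz)\pmod{A(z)} .
\end{equation}
By (\ref{mod-D}) and (\ref{mod-A}), the two sides of (\ref{baxter}) agree
modulo $AD$. Their degrees are at most $L+N<2L$, so they are equal. This
completes the proof of Theorem {\bf \ref{converse}}.

\section{Discussion}\label{discussion}

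Fixing the rapidities $\br$ in $Z_L(\bu,\br)$ amounts to shifting each KP
time $t_n$ by $\frac1n\sum_kr_k^n$. So, when $\ell>\min(N,M)$, the single
$\tau$ function of \cite{fwz} generates all the $\tau$ functions of the
form (\ref{partition}), by shifts of the times, restriction and limits. In
particular, Slavnov's scalar product is a limit of domain wall partition
functions for every twist, as found for the rational periodic chain in
\cite{kostov, fw-variations}.

Section {\bf \ref{proof}} is guided by the theory of linear series on
curves. For distinct $v_j$, glue $v_j$ to $v_j/q$ on the Riemann sphere,
to obtain a nodal curve of genus $L$. The entries
$dz/\big((z-v_j)(qz-v_j)\big)$ of Izergin's matrix are a basis of its
regular differentials, and (\ref{duality}) is the Riemann-Roch theorem.
Linear series on general rational nodal curves were studied by Griffiths
and Harris \cite{griffiths}, following Castelnuovo. The idea of bounding
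dimensions by means of a Wronskian is due to Eisenbud and Harris
\cite{eisenbud-harris}, who used it for cuspidal curves. If $q^\ell=1$,
then $z^\ell$ is a function of degree $\ell$ on our curve, and part
{\bf 4} of Theorem {\bf \ref{main}} is analogous to the results of
Pflueger \cite{pflueger} and of Jensen and Ranganathan \cite{jensen} on
general curves of fixed gonality. Our curves are not general, and we have
not used these results.

Part {\bf 3} of Theorem {\bf \ref{main}} can fail without (\ref{coprime}).
Take $N<L$ and $v_L=qv_1$, with the parameters otherwise generic. By
(\ref{freeze-1}), every element of $X_N^{\DW}$ vanishes at $u_1=v_1$. Now
impose domain wall boundary conditions on the first $N$ columns, and give
the other columns the label $1$ at both ends. The result,
$Z_N(\bu)\prod_{i}\prod_{j>N}p(u_i-v_j)$, is a $\tau$ function that does
not vanish at $u_1=v_1$.

We have not classified the $\tau$ functions at such rapidities, which are
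the ones that lead to higher spin models by fusion. Also, for
$\ell\le\min(N,M)$, Lemma {\bf \ref{linear}} describes all the points of
$X_N$ and Theorem {\bf \ref{main}} gives its dimension, but we have not
listed its irreducible components.

\end{document}
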